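\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\Db}{\overline D}
\newcommand{\x}{\mathbf x}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\K}{\mathcal K}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[The Calder\'on problem without tangential measurements]{Reconstruction in the partial data Calder\'on problem without measurements on the tangential boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the recovery of a potential on a conformally transversally anisotropic manifold from Dirichlet data on the open front face and Neumann data on the open back face. Nothing is measured on the tangential part of the boundary, which may keep the two faces at positive distance. Kenig and Salo suggested that these data should suffice, and we prove two generic versions of this statement. On every such manifold, a generic continuous potential is determined among all bounded potentials, and a convergent minimization recovers it. For a generic smooth transversal metric, if the tangential part lies over the transversal boundary, a linear procedure recovers every bounded potential up to a function of the Euclidean variable. In that case every smooth potential is determined unless it separates variables on a cylindrical piece of the manifold. We assume neither simplicity nor invertibility of a ray transform.
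\end{abstract}

\maketitle

\section{Introduction}

Calder\'on's problem \cite{Cal} asks for the conductivity of a body, given voltages and currents on its surface. It reduces to finding the potential in the operator $-\Delta+q$ from the Dirichlet-to-Neumann map. For Euclidean domains of dimension $n\ge3$, uniqueness is due to Sylvester and Uhlmann \cite{SyU}, and reconstruction to Nachman \cite{Na} and Novikov \cite{No}.
\medskip

In the partial data problem the inputs are supported in a set $\Gamma_+$ and the outputs are observed on a set $\Gamma_-$. Uniqueness theorems based on Carleman estimates were proved in \cite{BU,KSU}, and Nachman and Street \cite{NaS} made the second one constructive. For overlapping sets, uniqueness is now settled. After the solution of the anisotropic problem in \cite{OAI}, C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite[Corollary~1.6]{CFKU} showed that any open set $\Gamma_+=\Gamma_-\ne\emptyset$ determines a bounded potential on any compact connected manifold; see also \cite{FK}. For sets at positive distance, uniqueness can fail, as Daud\'e, Kamran and Nicoleau showed \cite{DKN,DKN2}. This paper concerns a configuration in which the distance may be positive.
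\medskip

{\bf Definition.} Let $(M_0,g_0)$ be a compact connected Riemannian manifold of dimension $n-1\ge2$, with or without boundary. We call $(M,g)$ \emph{conformally transversally anisotropic} (CTA) if $M\subset\R\times M_0$ is a compact connected $n$-dimensional submanifold with smooth boundary and $g=c(e\oplus g_0)$ with $c>0$ smooth. It is \emph{admissible} if $M_0$ can be taken simple.
\medskip

Write $x=(x_1,x')$, let $\nu$ be the outer unit normal, and set
$$
\p M_\pm=\{x\in\p M:\pm\p_\nu x_1>0\},\qquad \p M_{\rm tan}=\{x\in\p M:\p_\nu x_1=0\}.
$$
Let $\Lambda_{g,q}$ be the Dirichlet-to-Neumann map of $-\Delta_g+q$, where $q$ may be complex valued. Our data are
$$
\Lambda'_{g,q}:\varphi\mapsto(\Lambda_{g,q}\varphi)|_{\p M_-},\qquad \varphi\in C_c^\infty(\p M_+).
$$
Whenever this notation appears, $0$ is assumed not to be a Dirichlet eigenvalue.
\medskip

The closest earlier results are the uniqueness theorems of Kenig and Salo \cite{KSa} on admissible manifolds and their constructive versions by Assylbekov \cite{A}. They cover two situations. In the first, both $\Gamma_+$ and $\Gamma_-$ are enlarged to contain the part of $\p M_{\rm tan}$ over an open set $E\subset\p M_0$. One then recovers attenuated ray transforms along the geodesics with endpoints in $E$, and hence $q$ wherever the local ray transform can be inverted \cite[Theorems~1.1 and~1.2]{A}. In the second, $\p M_{\rm tan}$ has measure zero, and $q$ is recovered from $\Lambda'_{g,q}$ by inverting the ray transform of $M_0$ \cite[Theorem~1.3]{A}. For full data, simplicity was replaced by invertibility of the ray transform in \cite{FKOU}.

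Kenig and Salo suggested in \cite[Section~2]{KSa} that no measurement on $\p M_{\rm tan}$ should be needed. Their model case is a cylinder $[a,b]\times M_0$ closed off by two caps. Our first result confirms the suggestion for generic potentials, with no condition on $\p M_{\rm tan}$ or on $M_0$.

\begin{Theorem}\label{th1}
Let $(M,g)$ be any CTA manifold. There is a dense $G_\delta$ set $\mathcal G\subset C(M)$ such that
$$
q\in\mathcal G,\quad \tilde q\in L^\infty(M),\quad \Lambda'_{g,q}=\Lambda'_{g,\tilde q}\quad\Longrightarrow\quad q=\tilde q\ \text{ in }M.
$$
Moreover, $q$ is the weak* limit of the approximate minimizers of the functionals \eqref{tikh}, which are computed from $\Lambda'_{g,q}$.
\end{Theorem}

The set $\mathcal G$ is given explicitly by \eqref{G}, and its real elements form a dense $G_\delta$ in $C(M;\R)$. The potential $\tilde q$ is arbitrary, and is not assumed to agree with $q$ anywhere.
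\medskip

For generic smooth $g_0$ we can treat all potentials. We take the geometry of \cite[Theorem~1.1]{A} with $E=\emptyset$ and all of $\p M_{\rm tan}$ inaccessible, that is,
\begin{equation}\label{wall}
\p M_0\neq\emptyset,\qquad \p M_{\rm tan}\subset\R\times\p M_0.
\end{equation}
This includes the model case of \cite{KSa}. Let $I$ be the interior of $\{s\in\R:\{s\}\times M_0\subset M\}$.

\begin{Theorem}\label{th2}
There is a set $\mathcal M$ of smooth metrics on $M_0$, residual in the $C^\infty$ topology, with the following property. If $g_0\in\mathcal M$ and $(M,g)$ satisfies \eqref{wall}, then every $q\in L^\infty(M)$ can be constructively recovered from $\Lambda'_{g,q}$, through the linear equation \eqref{lineq}, up to a term $c^{-1}f(x_1)$ with $f=0$ outside $I$. In particular, if $I=\emptyset$, then $q$ is recovered in all of $M$.
\end{Theorem}

The case $I=\emptyset$ allows $\p M_+$ and $\p M_-$ to be separated by a slanted band. When $I\ne\emptyset$, the remaining ambiguity can affect only very special smooth potentials. Put
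\begin{equation}\label{Q}
Q=cq+c^{-\frac{n-2}4}\Delta_{e\oplus g_0}c^{\frac{n-2}4}.
\end{equation}

\begin{Theorem}\label{th3}
Let $(M,g)$ be as in Theorem~\ref{th2}, and let $q,\tilde q\in C^\infty(M)$ satisfy $\Lambda'_{g,q}=\Lambda'_{g,\tilde q}$. Then $q=\tilde q$, unless $Q$ has the form $Q_1(x_1)+Q_2(x')$ on $I'\times M_0$ for some nonempty open interval $I'\subset I$.
\end{Theorem}

Simplicity is an open condition, so these two theorems apply to generic simple metrics as well.

Theorem~\ref{th1} is false with $\mathcal G=C(M)$. Indeed, let $M_0$ be closed, $M=[-1,1]\times M_0$ and $c=1$. Separation of variables shows that $q(x_1)\ge0$ and $q(-x_1)$ have the same data; this is the isospectral mechanism of \cite{DKN,DKN2}. We do not know whether exceptions occur when $\p M_0\neq\emptyset$. Thus the statement suggested in \cite{KSa}, for all metrics and all potentials at once, is not proved here.
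\medskip

The paper is organized as follows. Section~\ref{S2} contains the Carleman estimates, and Section~\ref{S3} a form of the boundary integral equation of \cite{NaS,A}. In Section~\ref{S4} we show that the difference of two potentials with equal data is the source term of a transport equation with a compactly supported solution, which forces smoothness in $x'$. Section~\ref{S5} shows that for generic $g_0$ such a source depends on $x_1$ alone. In Section~\ref{S7} we construct solutions that are reflected by the oscillations of a generic potential. The theorems are proved in Section~\ref{S8}.

\section{Carleman estimates and spaces of solutions}\label{S2}

We regard $M_0$ as part of a closed manifold $\widehat M_0$. The substitution $u=c^{-(n-2)/4}w$ replaces $(g,q)$ by $(e\oplus g_0,Q)$, and the corresponding data determine each other. We may therefore assume that $c=1$ and, after rescaling, that $M\subset\{|x_1|<1\}$. We write $P_q=-\Delta+q$ and $\|\cdot\|$ for $L^2$ norms. The positive constants $C$ and $\delta$ may change from line to line.

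Let $\pi(x)=x'$. The set $\mathcal R$ of regular values of $\pi|_{\p M}$ is open, and has full measure by Sard's theorem. If $B$ is a small ball with $\overline B\subset\mathcal R$, each component of $M\cap\pi^{-1}(B)$ has the form
$$
\Omega=\{x'\in B,\ h_-(x')\le x_1\le h_+(x')\},\qquad h_\pm\in C^\infty(\overline B).
$$
We call $\Omega$ a \emph{column} over $B$. The graph of $h_\pm$ lies in $\p M_\pm$. A \emph{weight} is a function on $M$ of the form
\begin{equation}\label{weight}
\phi=e^{\mu(\psi-s)}-1,\qquad \psi=x_1+1_\Omega\psi_0(x'),\quad \psi_0\in C_c^\infty(B;\R),\quad s\in\R.
\end{equation}
Here $\mu$ is so large that $\nabla^2\phi\ge-mg$ and $\p_1^2\phi>m$, where $m=C\mu e^{\mu(\psi-s)}$. Note that $|\p_\nu\phi|\le C|\p_\nu x_1|$ on $\p M$. For large $\tau$ and $1\le\kappa\le\tau^{1/2}$ put
$$
\Phi_\pm=\pm\tau x_1+\kappa\phi,\qquad \|u\|_\pm=\|e^{-\Phi_\pm}u\|_{L^2(M)}.
$$
Let $\cS_\pm(q)$ be the closure in $L^2(M)$ of the solutions of $P_qu=0$ with Dirichlet data in $C_c^\infty(\p M_\pm)$. The next result is a variant of the estimates in \cite{KSU,KSa}.

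\begin{Proposition}\label{carl}
Let $q\in L^\infty(M)$, with $0$ not a Dirichlet eigenvalue of $P_q$. If $w\in H^2(M)\cap H^1_0(M)$ and $\p_\nu w=0$ on $\p M_\pm$, then
\begin{equation}\label{carleman}
\tau\|e^{\Phi_\pm}w\|+\tau^{1/2}\big\||\p_\nu x_1|^{1/2}e^{\Phi_\pm}\p_\nu w\big\|_{\p M}\le C\|e^{\Phi_\pm}P_qw\|.
\end{equation}
If $U\in H^2(M)$ vanishes on $\p M_{\rm tan}$, there is $u\in\cS_\pm(q)$ with
\begin{equation}\label{approx}
\|u-U\|_\pm\le C\tau^{-1}\|P_qU\|_\pm+C\tau^{-1/2}\big\||\p_\nu x_1|^{-1/2}e^{-\Phi_\pm}U\big\|_{\p M_\mp}.
\end{equation}
\end{Proposition}

\begin{proof}
With $\Phi=\Phi_\pm$ we have $e^\Phi(-\Delta)e^{-\Phi}=A_1+A_2$, where $A_1=-\Delta-|\nabla\Phi|^2$ and $A_2=2\nabla\Phi\cdot\nabla+\Delta\Phi$. For real $w$ vanishing on $\p M$, integration by parts gives
\begin{multline*}
2(A_1w,A_2w)=\int_M\big(4\nabla^2\Phi(\nabla w,\nabla w)+4\nabla^2\Phi(\nabla\Phi,\nabla\Phi)w^2-(\Delta^2\Phi)w^2\big)\\
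-2\int_{\p M}\p_\nu\Phi\,|\p_\nu w|^2
\end{multline*}
and $\int m|\nabla w|^2=(A_1w,mw)+\int(m|\nabla\Phi|^2+\frac12\Delta m)w^2$. Since $\nabla^2\Phi=\kappa\nabla^2\phi$ and $\nabla\Phi=\pm\tau\p_1+O(\kappa)$, the integral over $M$ is at least $\delta\kappa\tau^2\|w\|^2-C\kappa\|A_1w\|\|w\|$. Hence
$$
\|(A_1+A_2)w\|^2\ge\delta\kappa\tau^2\|w\|^2-2\int_{\p M}\p_\nu\Phi\,|\p_\nu w|^2.
$$
Off $\p M_\pm$ we have $-\p_\nu\Phi\ge\frac\tau2|\p_\nu x_1|$. Absorbing $q$ gives \eqref{carleman}.

By Green's formula, the annihilator of $\cS_\pm(q)$ for the bilinear pairing consists of the functions $P_qw$ with $w$ as in \eqref{carleman}. For these,
$$
\int_MUP_qw=\int_MwP_qU-\int_{\p M_\mp}U\p_\nu w.
$$
Now \eqref{approx} follows from \eqref{carleman} and the dual formula for the distance to a closed subspace.
\end{proof}

When no weight is specified, we take $\psi_0=0$ and $\kappa=1$. Then $\|u\|_\pm$ is comparable to $\|e^{\mp\tau x_1}u\|$.

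If $\Lambda'_{g,q_1}=\Lambda'_{g,q_2}$, Green's formula gives
\begin{equation}\label{orth}
\int_M(q_2-q_1)uv=0,\qquad u\in\cS_-(q_1),\quad v\in\cS_+(q_2).
\end{equation}
More generally, we call $f\in L^\infty(M)$ \emph{asymptotically invisible} if, for some fixed $q_1,q_2$,
$$
\Big|\int_Mfuv\Big|\le o(1)\,\|e^{\tau x_1}u\|\,\|e^{-\tau x_1}v\|\qquad\text{as }\tau\to\infty,
$$
uniformly in $u\in\cS_-(q_1)$ and $v\in\cS_+(q_2)$. We always extend $f$ by zero outside $M$.

\section{Boundary integral equation}\label{S3}

This section restates the construction of \cite{NaS,A} for our data. We work in $L^2(M)$ with the norm $\|e^{-\tau x_1}\cdot\|$. Let $\Pi_+$ be the orthogonal projection onto $\cS_+(0)$. Let $\Pi_-$ be the orthogonal projection whose kernel is the annihilator of $\cS_-(0)$. Let $G$ be the inverse of the Dirichlet Laplacian $-\Delta$. These operators do not depend on $q$. Put
$$
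Y=q(1+Gq)^{-1},\qquad T_\tau=\Pi_-Y\Pi_+.
$$
If $u_\pm$ are harmonic with Dirichlet data $\varphi_\pm\in C_c^\infty(\p M_\pm)$, then
$$
\int_Mu_-Yu_+=\int_{\p M_-}\varphi_-(\Lambda'_{g,q}-\Lambda'_{g,0})\varphi_+ .
$$
Thus $T_\tau$ is computed from the data.

\begin{Proposition}\label{bie}
The operator $1-T_\tau G$ is invertible for large $\tau$. The linear equation
\begin{equation}\label{lineq}
\lim_{\tau\to\infty}\big\|\Pi_-\,\tilde q\,\Pi_+-(1-T_\tau G)^{-1}T_\tau\big\|=0
\end{equation}
for $\tilde q\in L^\infty(M)$ is solved by $q$. For every solution, $\tilde q-q$ is asymptotically invisible.
\end{Proposition}

\begin{proof}
Consider the Green's operator
$$
G_\tau=G-\Pi_+G\Pi_-=G(1-\Pi_-)+(1-\Pi_+)G\Pi_-.
$$
The two terms on the right have norm $O(\tau^{-1})$, by \eqref{carleman} and \eqref{approx} respectively. Hence $Y_\tau=q(1+G_\tau q)^{-1}=q+O(\tau^{-1})$. Set $Z=\Pi_-Y_\tau\Pi_+$. The identities
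$$
Y_\tau-Y=Y(G-G_\tau)Y_\tau=Y_\tau(G-G_\tau)Y
$$
give $Z-T_\tau=T_\tau GZ=ZGT_\tau$. So $1+ZG$ is the inverse of $1-T_\tau G$, and
$$
(1-T_\tau G)^{-1}T_\tau=Z=\Pi_-q\Pi_++O(\tau^{-1}).
$$
The last assertion holds because $\int fuv=\int u\,\Pi_-f\Pi_+v$ for $u\in\cS_-(0)$ and $v\in\cS_+(0)$.
\end{proof}

\section{The transport equation}\label{S4}

Let $X$ be the geodesic vector field on the unit sphere bundle of $\widehat M_0$. A \emph{transport pair} over an open set $B$ consists of $f\in L^\infty(\R\times B)$ and $\sigma\in L^\infty(\R\times SB)$, both with bounded support in $x_1$, such that
$$
(\p_1+iX)\sigma=f.
$$

Let $(t,\theta)$ be polar normal coordinates centered at a point $p\in\widehat M_0$. Write $\x=(x_1,t,\theta)$, and let $J\,d\x$ be the volume form. Put
$$
z=x_1+it,\qquad \Db=\p_1+i\p_t,\qquad D=\p_1-i\p_t.
$$
As in \cite{DKSU}, for every constant $s$,
\begin{equation}\label{wkb}
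\Delta(e^{sz}J^{-1/2}a)=e^{sz}\big(2sJ^{-1/2}\Db a+\Delta(J^{-1/2}a)\big).
\end{equation}
The same holds with $z,\Db$ replaced by $\bar z,D$.

We need cutoffs that are nearly holomorphic. Let $\chi\in C_c^\infty(\R)$ equal $1$ near a compact interval $I_0$. There are polynomials $p_m$ of degree at most $m$, with coefficients $O(e^{Cm})$, such that $a_m=\chi(t)p_m(e^{iz})$ satisfies, for $|x_1|\le1$,
\begin{equation}\label{runge}
|a_m-1|\le Ce^{-\delta m}\ \text{ if }t\in I_0,\qquad |\Db a_m|\le Ce^{-\delta m}\ \text{ for all }t.
\end{equation}
To see this, cover $\supp\chi'$ by two compact intervals disjoint from $I_0$. The map $e^{iz}$ sends the three resulting rectangles to disjoint annular sectors with connected complement. Apply the Bernstein--Walsh theorem to the function equal to $1$ near the middle sector and to $0$ near the others.

\begin{Proposition}\label{pair}
Let $f$ be asymptotically invisible, let $\Omega$ be a column over $B$, and let $y\in B$. Over a neighborhood of $y$ there is a transport pair $(1_\Omega f,\sigma)$ with $\sigma=0$ outside $\Omega$.
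\end{Proposition}

\begin{proof}
We may assume that $B=B(y,15\ell)$ with $\ell$ small. We use polar coordinates with $0<t<9\ell$, centered at $p\in B(y,5\ell)$. In this proof norms are taken over $\Omega$ with respect to $d\x$, and constants do not depend on $p$ or $\theta$.

\emph{Step 1.} Let $a,b\in C_c^\infty(\R\times(0,9\ell)\times S^{n-2})$. Apply \eqref{approx} to $U=1_\Omega e^{-\tau z}J^{-1/2}a$ and $V=1_\Omega e^{\tau z}J^{-1/2}b$. By \eqref{wkb} we get $u\in\cS_-(q_1)$ and $v\in\cS_+(q_2)$ with
$$
\|u-U\|_-\le C\|\Db a\|+o(1),\qquad \|v-V\|_+\le C\|\Db b\|+o(1).
$$
Let $A$ be a weak limit point of $1_\Omega J^{1/2}e^{\tau z}u$. Then $\|A-a\|\le C\|\Db a\|$. Testing $P_{q_1}u=0$ against $V/\tau$, with $b$ supported in the interior of $\Omega$, shows that $\Db A=0$ there. Since $\int fuv\to0$, for every $b$ we have
$$
\Big|\int fAb\,d\x\Big|\le C(\|a\|+\|\Db a\|)\|\Db b\|.
$$
The Hahn--Banach theorem gives $\Sigma$, vanishing outside $\Omega$, such that $\Db\Sigma=fA$ on $\R\times(0,9\ell)\times S^{n-2}$ and $\|\Sigma\|\le C(\|a\|+\|\Db a\|)$.

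\emph{Step 2.} Take $a=a_m\beta(\theta)$, with $I_0=[\ell/2,8\ell]$ and $\supp\chi\subset(0,9\ell)$. By weak compactness, we may let $\beta$ be the characteristic function of any measurable set of positive measure. By Chebyshev's inequality, that set has a subset of positive measure on which the bounds of Step~1 hold for each $\theta$ separately, with a larger fixed constant. So such bounds can be achieved for almost every $\theta$.

Fix a value of $\theta$ that works for all $m$, and let $\Omega_\theta$ be the corresponding section of $\Omega$ in the strip $\R\times(\ell/2,8\ell)$. On this strip we have functions $A_m,\Sigma_m$ that vanish outside $\Omega_\theta$, with $A_m$ holomorphic in the interior of $\Omega_\theta$ and
$$
\Db\Sigma_m=fA_m,\qquad \|A_m-1\|_{L^2(\Omega_\theta)}\le Ce^{-\delta m},\qquad \|\Sigma_m\|_{L^2}\le Ce^{Cm}.
$$

\emph{Step 3.} We claim that $\Sigma_m$ converges in $L^2$ on smaller strips, with a uniformly bounded limit. Let $\mathcal C$ be the Cauchy transform, normalized by $\Db\mathcal C=1$. Then $g_m=\Sigma_m-\mathcal C(fA_m)$ is holomorphic on the strip. Locally in $L^2$, the difference $g_{m+1}-g_m$ is $O(e^{Cm})$, and it is $O(e^{-\delta m})$ outside $\Omega_\theta$. Apply the three circles theorem around exterior discs tangent to the graphs of $h_\pm$. It follows that $g_m$, and hence $\Sigma_m$, converges geometrically in a fixed neighborhood of these graphs.

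Next, $Z=\Sigma_mA_j-\Sigma_jA_m$ is holomorphic in the interior of $\Omega_\theta$. Let $r$ be the distance to the graphs. Since $\Sigma_m\in H^1_{\rm loc}$ vanishes outside $\Omega_\theta$, Hardy's inequality shows that $Z/r$ is locally integrable up to the graphs. Cutting $Z$ off at distance $\eta$ from them and letting $\eta\to0$, we see that $Z$ is holomorphic on the whole strip. Hence $Z=0$. Away from the fixed neighborhood of the graphs, $A_m\to1$ uniformly at a geometric rate. There $\Sigma_m=\Sigma_jA_m/A_j$ for a fixed large $j$, and the claim follows.

The limit solves $\Db\Sigma=1_\Omega f$, so it is bounded by $C$ for $\ell<t<7\ell$. Therefore
\begin{equation}\label{leaf}
\Big|\int_{\Omega_\theta}fb\,dx_1dt\Big|\le C\int_{\Omega_\theta}|\Db b|\,dx_1dt,\qquad b\in C_c^\infty(\R\times(\ell,7\ell)).
\end{equation}

\emph{Step 4.} Since $p$ was arbitrary, \eqref{leaf} holds along almost every chord of the convex ball $B'=B(y,\ell)$. By Santal\'o's formula,
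$$
\Big|\int1_\Omega fb\Big|\le C\int1_\Omega|(\p_1+iX)b|,\qquad b\in C_c^\infty(\R\times SB').
$$
The Hahn--Banach theorem now gives $\sigma$.
\end{proof}

For $k\in\R$ write $f_k=\int e^{-ikx_1}f\,dx_1$, and define $\sigma_k$ in the same way. Then
\begin{equation}\label{Xk}
(X+k)\sigma_k=-if_k.
\end{equation}
A pair is \emph{normalized} if $|f|,|\sigma|\le1$ and both vanish for $|x_1|>1$.

We use the following standard fact; see \cite{FSU}. If $w(x',v,t)$ is smooth and supported where $|t|$ is small, then
\begin{equation}\label{psido}
h\mapsto\int_{S_{x'}}\int_\R w(x',v,t)\,h(\exp_{x'}tv)\,dt\,dv
\end{equation}
is a classical pseudodifferential operator of order $-1$ with principal symbol $2\pi|\xi|^{-1}\int_{v\perp\xi}w(x',v,0)\,dv$. Each of its seminorms is controlled by finitely many derivatives of $w$ and $g_0$.

\begin{Proposition}\label{smooth}
Let $(f,\sigma)$ be a normalized transport pair over $B$, and let $B'\Subset B$. Then $f_k$ and $\sigma_k$ are smooth. For all $N$ and all $\eta>0$,
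$$
\|f_k\|_{C^N(B')}\le C_{N,\eta}e^{\eta|k|},\qquad \|\sigma_k\|_{C^N(SB')}\le C_{N,k}.
$$
For metrics $C^2$-close to a given one, $C_{N,k}$ depends on the metric only through bounds for finitely many of its derivatives on a fixed neighborhood of $\overline{B'}$.
\end{Proposition}

\begin{proof}
We use the following principle. Suppose that $h=h_m+O_{L^2}(Ae^{-\delta m})$ and $\|h_m\|_{H^N}\le C_NAe^{Cm}$ for all $m$ and $N$, with $C$ independent of $N$. Then $\|h\|_{H^s}\le C_sA$ for every $s$. This follows by interpolating the two bounds for $h_{m+1}-h_m$, with $N$ a large multiple of $s$, and summing.

Take $a_m$ with $I_0=[-\ell,\ell]$ and $\supp\chi\subset(-3\ell,3\ell)$, where $\ell$ is small. Put $b=e^{-ikz}a_m$. Along almost every geodesic $\gamma(t)=\exp_{x'}tv$ we have $\Db\sigma=f$. Hence \eqref{runge} gives
\begin{equation}\label{small}
\iint f(x_1,\gamma(t))\,b\,dx_1dt=O(e^{C|k|-\delta m}).
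\end{equation}
Let $\chi_0\in C_c^\infty(-\ell,\ell)$ equal $1$ near $0$, and put $\chi_k(t)=\chi_0((1+|k|)t)$. Let $\mathcal N_k$ be the operator \eqref{psido} with $w=\chi_k(t)e^{kt}$. Integrate \eqref{small} over $v$ and split $b=\chi_kb+(1-\chi_k)b$. The first part equals $\mathcal N_kf_k+O(e^{C|k|-\delta m})$. The second is an integral of $f$ against a smooth kernel, so its $C^N$ norm is at most $C_Ne^{C|k|+Cm}$. By the principle, $\mathcal N_kf_k$ is locally $O(e^{C|k|})$ in every $H^s$, with $C$ independent of $s$.

The operator $\mathcal N_0$ is elliptic, and $\mathcal N_k-\mathcal N_0$ has order $-2$ with seminorms growing polynomially in $k$. Elliptic bootstrapping gives $\|f_k\|_{H^s}\le C_se^{C|k|}$ locally, again with $C$ independent of $s$. Interpolating with $|f_k|\le2$ proves the first estimate.

Integration of $\Db(\sigma b)$ over $t>0$ gives
$$
-i\sigma_k(x',v)=\int_0^\infty\!\!\int f(x_1,\gamma(t))\,b\,dx_1dt+O(e^{C|k|-\delta m}).
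$$
The integral is a linear combination of the functions $\int_0^\infty\chi e^{(k-j)t}f_{k-j}(\gamma(t))\,dt$, $0\le j\le m$, with coefficients $O(e^{Cm})$. The principle gives the second estimate. For a given $N$ we have used only finitely many derivatives of the metric, and only near $\overline{B'}$.
\end{proof}

\section{Generic transversal metrics}\label{S5}

The next result is akin to the generic absence of polynomial integrals of the geodesic flow \cite{KM}. Its proof rests on the fact that an oscillation of the metric would travel along geodesics in $\sigma$, which Proposition~\ref{smooth} forbids.

\begin{Proposition}\label{generic}
There is a residual set $\mathcal M$ of smooth metrics on $M_0$ for which every transport pair $(f,\sigma)$ over a connected open subset of $M_0^{\rm int}$ has $f$ independent of $x'$ and $\int f\,dx_1=0$.
\end{Proposition}

\begin{proof}
By rescaling and taking a countable intersection, it suffices to treat normalized pairs. We identify the sphere bundles of different metrics by radial projection, and write $\nabla^v$ for the gradient along the fibers. Put
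$$
e_k(x',v)=\sigma_k(x',v)+\sigma_k(x',-v).
$$

\emph{Step 1.} Fix a coordinate ball $B$ from a countable base, a rational point $y\in B$, and a nonzero linear function $\psi$ with rational coefficients. Fix also $k\in\mathbb Q$ and an integer $j\ge1$. Let $\mathcal E$ be the set of metrics that have a normalized pair over $B$ with
\begin{equation}\label{bad}
|\langle\nabla^ve_k(y,v),\nabla\psi\rangle|\ge1/j\quad\text{for some unit }v\perp\nabla\psi(y).
\end{equation}
This set is closed, by weak* compactness and Proposition~\ref{smooth}. We show that it has no interior point.

Suppose that $g_0$ is one. Choose $\ell$ small with $B(y,6\ell)\subset B$, and a real $\eta\in C_c^\infty(B(y,\ell))$ with $\eta(y)=1$. Put $\omega=\lambda^{-N}\eta\cos(\lambda\psi)$. If $N$ is large and fixed, then $e^{2\omega}g_0\in\mathcal E$ for all large $\lambda$. Let $u_\lambda$ be the function $\sigma_k$ of a corresponding pair. By Proposition~\ref{smooth}, $u_\lambda$ is locally bounded in $C^\infty$ away from $\supp\eta$. After increasing $N$ and passing to a subsequence, it also converges over $B(y,5\ell)$ to a limit $u$, with any prescribed finite number of derivatives.

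In terms of $g_0$, the geodesic vector field of $e^{2\omega}g_0$ is $e^{-\omega}(X+\langle\nabla\omega,\nabla^v\rangle)$. Thus \eqref{Xk} reads
\begin{equation}\label{pert}
(X+k)u_\lambda+G_\lambda=h_\lambda,\qquad G_\lambda=\langle\nabla\omega,\nabla^vu_\lambda\rangle+k(e^\omega-1)u_\lambda,
\end{equation}
where $h_\lambda$ is a uniformly bounded function of $x'$ alone.

Let $\chi\in C_c^\infty(-4\ell,4\ell)$ equal $1$ on $[-3\ell,3\ell]$, and let $\varphi_t$ be the geodesic flow of $g_0$. For smooth $w(x',v)$ and $x'\in B(y,\ell)$ put
$$
I_wG(x')=\int_{S_{x'}}\int w(x',v)\chi(t)e^{kt}G(\varphi_t(x',v))\,dt\,dv.
$$
After integration by parts in $t$, $I_w(X+k)u_\lambda$ involves $u_\lambda$ only at distance at least $2\ell$ from $y$. It is therefore bounded in $C^\infty$.

Let $w$ be odd in $v$. On functions of $x'$, the operator $I_1$ is elliptic of order $-1$, while $I_w$ has order $-2$. So there is an operator $R$ of order $-1$ such that $I_w-RI_1$ is smoothing near $y$ on those functions. By \eqref{pert}, $(I_w-RI_1)G_\lambda$ is bounded in $C^\infty$ near $y$. On the other hand, the symbol formula for \eqref{psido} gives
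$$
\lambda^NI_wG_\lambda=-\frac{2\pi\eta\sin(\lambda\psi)}{|\nabla\psi|}\int_{v\perp\nabla\psi}w\,\langle\nabla\psi,\nabla^vu\rangle\,dv+o(1),
$$
and likewise $\lambda^NI_1G_\lambda=O(1)$. Pair $(I_w-RI_1)G_\lambda$ with $\lambda^N\zeta e^{-i\lambda\psi}$, where $\zeta$ is smooth and supported near $y$. Since $R^t(\zeta e^{-i\lambda\psi})=O(\lambda^{-1})$, letting $\lambda\to\infty$ shows that the last integral vanishes at $y$ for every odd $w$. Hence $\langle\nabla\psi,\nabla^vu(y,v)\rangle$ is even on $\{v\perp\nabla\psi\}$. This says that the derivative of $u(y,v)+u(y,-v)$ in the direction $\nabla\psi$ vanishes there, which contradicts the limit of \eqref{bad}.

\emph{Step 2.} Suppose that $g_0$ lies in none of the countably many sets $\mathcal E$. Then $e_k$ is independent of $v$ for all $k\in\mathbb Q$. Equation \eqref{Xk} and its image under $v\mapsto-v$ give
\begin{equation}\label{hess}
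\nabla^2e_k(v,v)=X^2e_k=k^2e_k+2ikf_k.
\end{equation}
So the real and imaginary parts of $e_k$ solve an equation $\nabla^2e=\mu g_0$ for some function $\mu$. Where $de\ne0$, the identity $d|\nabla e|^2=2\mu\,de$ shows that $|\nabla e|$ and $\mu$ are locally functions of $e$. It follows that $g_0$ is locally a warped product $dr^2+\varrho(r)^2g_1$.

This does not occur for generic $g_0$. With $d=n-1\ge2$, the $m$-jets of metrics at a point depend on $\frac{d(d+1)}2\binom{m+d}d$ parameters. The $m$-jets of warped products in arbitrary coordinates depend on at most $d\binom{m+1+d}d+O(m^{d-1})$ parameters. For large $m$ the latter therefore form a $\sigma$-compact null set. A generic metric avoids this set at every point of a countable dense set.

For such a metric $e_k$ is constant. By \eqref{hess}, $f_k=ike_k/2$ is constant for rational $k\ne0$. Continuity in $k$ and the boundedness of $e_k$ finish the proof.
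\end{proof}

The conclusion of Proposition~\ref{generic} is unchanged when $g_0$ is multiplied by a constant, so the normalization in Section~\ref{S2} does not affect it.

\section{Complex geometrical optics solutions}\label{S7}

\subsection{\bf Generic potentials}
Fix a countable dense set $\mathcal P\subset\widehat M_0$, and write $\e=1/\log\log\tau$. We define $\mathcal G$ as the set of $q\in C(M)$ with the following property: for each $p\in\mathcal P$ there are arbitrarily large $\tau$, and $q^*\in C^2(\R\times\widehat M_0)$ depending on $p$ and $\tau$, such that
\begin{equation}\label{G}
\|q^*\|_{C^2}\le\e^{-1},\qquad \big\|q-q^*-2\e e^{x_1}\cos\big(2\tau\dist(p,x')\big)\big\|_{C(M)}<\tau^{-3}.
\end{equation}
For fixed $p$ and $N$, the potentials satisfying \eqref{G} for some $\tau\ge N$ form an open set. It is dense because $\e\to0$. Thus $\mathcal G$ is a dense $G_\delta$.

In this section $q_1\in\mathcal G$ and $q_2\in L^\infty(M)$ satisfy \eqref{orth}, and $f=q_2-q_1$. A point $x^0\in\supp f$ is \emph{exposed} if it lies in a column $\Omega$, above the graph of $h_-$, and there is a weight \eqref{weight} built on $\Omega$ with
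$$
\phi(x^0)=0,\qquad \phi\le0\ \text{ on }\supp f.
$$
In that case
\begin{equation}\label{prod}
\int_M|fUV|\le C\|U\|_-\|V\|_+ .
\end{equation}
We extend $\phi|_\Omega$ to $\R\times B$ by using $\psi=x_1+\psi_0$.

\subsection{\bf Amplitudes}
Let $x^0$ be exposed. Use polar coordinates centered at a point $p\in\mathcal P$ close to, but different from, $\pi(x^0)$, with $\theta$ in a chart. Since $(\p_1^2+\p_t^2)\phi>0$, the second order Taylor polynomial of $\phi$ at $x^0$ is the real part of a polynomial in $(z,\theta)$ plus a positive multiple of $|z-z^0|^2$. Subtract $|\theta-\theta^0|^2$ from that polynomial, and replace $z$ by a polynomial in $e^{iz}$ with the same $2$-jet. We obtain a polynomial $H$ in $e^{iz}$ and $\theta$ such that $\rho=\Re H$ satisfies
$$
\rho(x^0)=0,\qquad \p_1\rho(x^0)>0,\qquad \rho\le\phi-\delta|x-x^0|^2\quad\text{near }x^0.
$$

Take small product neighborhoods $O_0\Subset O$ of $x^0$, symmetric in $x_1$ about $x_1^0$. Let $\chi=\chi_1(x_1)\chi_2(x')\in C_c^\infty(O)$ equal $1$ near $\overline{O_0}$. Choose $\delta_0>0$ with $\rho\le\phi-\delta_0$ on $O\setminus O_0$, and put $K_0=10/\delta_0$. We use the sets
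$$
\mathbb I_\tau=[K_0\log\tau,2K_0\log\tau],\qquad \mathbb D_\tau=\{\Re\kappa>0,\ |\kappa|<3K_0\log\tau\}.
$$
The parameter $\tau$ tends to infinity through values for which $q_1$ satisfies \eqref{G}. We write $A\lessapprox A'$ if $A\le C_\eta\tau^\eta A'$ for every $\eta>0$.

For $\xi=(\xi_1,\xi_2,\xi')\in\R^n$ with $|\xi|\le\sqrt{\log\tau}$, set
$$
a=e^{\kappa H+\frac i2(\xi_1-i\xi_2)z+i\xi'\cdot\theta},\qquad b=e^{\kappa\overline H+\frac i2(\xi_1+i\xi_2)\bar z}.
$$
Then $\Db a=Db=0$ and $ab=e^{2\kappa\rho+i\xi\cdot\x}$. The leading terms of our solutions are
$$
U_0=e^{-\tau z}J^{-1/2}a,\qquad V_0=e^{\tau\bar z}J^{-1/2}b.
$$
Their product oscillates like $e^{-2i\tau t}$, in resonance with the cosine in \eqref{G}. For $\kappa\in\mathbb I_\tau$, the amplitudes and their derivatives are $\lessapprox e^{\kappa\rho}$, and $e^{\kappa\rho}\le\tau^{-10}e^{\kappa\phi}$ on $O\setminus O_0$. Hence derivatives falling on $\chi$ produce negligible errors in the constructions below.

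For $\zeta\in C_c^\infty(O_0)$ put
$$
\zeta_\tau=(2\pi)^{-n}\int_{|\xi|\le\sqrt{\log\tau}}\hat\zeta(\xi)e^{i\xi\cdot\x}\,d\xi=\zeta+O(1/\log\tau).
$$

The following lemma converts a polynomial gain in $\tau$ into vanishing near $x^0$. Related arguments appear in \cite{DKSjU} and \cite[Section~2.3]{FK}.

\begin{Lemma}\label{laplace}
Let $W\in L^1(O)$ vanish where $\rho>0$. Suppose that there are holomorphic functions $\mathcal F_\tau$ on $\mathbb D_\tau$ with $|\mathcal F_\tau|\le\tau^{-1/4}$ on $\mathbb I_\tau$ and
$$
\Big|\mathcal F_\tau(\kappa)-\int We^{2\kappa\rho}\,d\x\Big|\le o(1)(1+|\kappa|)^3\quad\text{on }\mathbb D_\tau .
$$
Then $\int_{\{\rho>-\delta_1\}}W\,d\x=0$, where $\delta_1>0$ depends only on $K_0$.
\end{Lemma}

\begin{proof}
Fix $\kappa>0$. By scaling and Hopf's lemma, the harmonic measure of $\mathbb I_\tau$ in $\mathbb D_\tau\setminus\mathbb I_\tau$ at $\kappa$ is at least $\delta\kappa/(K_0\log\tau)$, with $\delta$ absolute. Apply the two constants theorem to $\mathcal F_\tau/(1+\kappa)^3$ and let $\tau\to\infty$. This gives $\int We^{2\kappa\rho}=O(e^{-2\delta_1\kappa})$ as $\kappa\to+\infty$. The entire function $\int_{\{\rho>-\delta_1\}}We^{2\kappa(\rho+\delta_1)}$ has exponential type, and is bounded on the left half-plane and on the positive axis. By the Phragm\'en--Lindel\"of principle it is constant. It tends to $0$ as $\kappa\to-\infty$.
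\end{proof}

\subsection{\bf Reflected solutions}

\begin{Proposition}\label{step2}
Near an exposed point, $f$ is independent of $x'$.
\end{Proposition}

\begin{proof}
In the local constructions below, $f$ stands for $1_\Omega f$. Let $\sigma$ be given by Proposition~\ref{pair}. By Proposition~\ref{smooth}, $\sigma(\cdot,x',v)$ is weak* continuous in $(x',v)$, so we can define $\sigma_\pm=\sigma(x_1,x',\pm\nabla t)$. Then
$$
\Db\sigma_+=D\sigma_-=f.
$$
Both functions vanish outside $\Omega$. By unique continuation in $z$ from large $x_1$, they also vanish where $\phi>0$.

We will show that $\sigma_+=\sigma_-$ near $x^0$. Subtracting the two equations then gives $\p_t\sigma_+=0$, and hence $\p_tf=0$. Using $n-1$ centers $p$ with independent gradients $\nabla t$ proves the proposition.

\emph{Step 1: splitting $f$.} Let $L=K_1\log\tau$, where $K_1$ is a large constant chosen after $K_0$. Regard $x_1$ as a variable in $\mathbb T=\R/2\pi\mathbb Z$. Write $f=f^\flat+f^\sharp$, where $f^\flat$ contains the frequencies $|k|\le L$. Both parts are bounded in $L^2$, and Proposition~\ref{smooth} gives $\|f^\flat\|_{C^2}\lessapprox1$ near $\overline O$.

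On $\mathbb T\times\widehat M_0$, the operator $A=-(\p_1+\tau)^2-\Delta_{g_0}$ has eigenvalues $k^2+\mu^2-\tau^2-2i\tau k$, where $\mu^2$ runs over the eigenvalues of $-\Delta_{g_0}$. On functions with frequencies $|k|\ge L/2$ it therefore has an inverse $E$, with
$$
\tau\|Eh\|+\|\nabla Eh\|\le CL^{-1}\|h\|.
$$
Let $\chi_3(x')$ be a cutoff equal to $1$ on $O$, and put $A'=\chi_3(b^{-1}Ab-A)$. This is a first order operator. Its coefficients are polynomials in $\kappa$, and trigonometric polynomials of fixed degree in $x_1$. With $j_0=\lceil\log\tau\rceil$, define
$$
R=-E\sum_{j<j_0}(-A'E)^j\big(\chi_3e^{-i\tau t}J^{-1/2}f^\sharp\big).
$$
If $K_1$ is large, all frequencies in this sum remain at least $L/2$ in modulus, and $\|A'E\|\le C(1+|\kappa|+|\xi|)/L\le1/e$ for $\kappa\in\mathbb D_\tau$. Hence $R$ is a polynomial in $\kappa$, and for $\kappa\in\mathbb D_\tau$,
\begin{equation}\label{R}
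\|R\|\le\frac C{\tau L},\qquad b^{-1}A(bR)=-e^{-i\tau t}J^{-1/2}f^\sharp+O_{L^2}(\tau^{-1})\quad\text{on }O.
\end{equation}

\emph{Step 2: transport equations.} By cutting off the right sides and taking Cauchy transforms in $z$, we solve on $O$
$$
2\Db s_1=\frac{\Delta(J^{-1/2}a)}{J^{-1/2}a}-q^*,\qquad 2Ds_2=q^*+f^\flat-\frac{\Delta(J^{-1/2}b)}{J^{-1/2}b}.
$$
The solutions are polynomials in $\kappa$. They satisfy $\|s_j\|_{C^2}\lessapprox1$ and
\begin{equation}\label{s}
\|s_j\|+\|\p_1s_j\|+\|\p_ts_j\|\le C\e^{-1}(1+|\kappa|+|\xi|)^2.
\end{equation}

The amplitudes of the reflected waves must solve $2D\alpha=-e^{x_1}a$ and $2\Db\beta=e^{x_1}b$. Regarding $a$ and $b$ as holomorphic functions of $z$ and $\bar z$ respectively, we take
$$
\alpha=-\frac14e^{\bar z/2}\int_{z_*}^ze^{w/2}a(w,\theta)\,dw,\qquad \beta=\frac14e^{z/2}\int_{\bar z_*}^{\bar z}e^{w/2}b(w,\theta)\,dw.
$$
Here $z^0-z_*$ is a small positive number, fixed before $O$. We take $O$ so small that $\rho$ increases along the segments from $z_*$ to $z$. Then $\alpha$, $\beta$ and their derivatives are $\lessapprox e^{\kappa\rho}$ for $\kappa\in\mathbb I_\tau$.

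If $x^0\in\p M_+$, we also need a boundary layer. Let $r$ be the distance to $\p M$, and set
$$
U^*=e^{-\tau\Theta}a^*,\qquad \Theta=z+2r(\p_\nu z)|_{\p M}+r^2\Theta_2,\qquad a^*=J^{-1/2}a(1+r\varsigma).
$$
On $\p M$ we have $U^*=U_0$ and $\p_r\Theta=-\p_rz\ne0$. So we can choose smooth $\Theta_2$ and $\varsigma$ such that
$$
\langle d\Theta,d\Theta\rangle=O(r^2),\qquad 2\langle d\Theta,da^*\rangle+(\Delta\Theta)a^*=0\ \text{ on }\p M.
$$
Since $\p_\nu x_1>0$, we have $\Re(\Theta-z)\ge\delta r$ in $O\cap M$ if $O$ is small. It follows that $\|\chi U^*\|_-$ and $\|P_{q_1}(\chi U^*)\|_-$ are $\lessapprox\tau^{-1/2}$. If $x^0$ is an interior point, we take $O\Subset M^{\rm int}$ and omit $U^*$.

\emph{Step 3: the solutions.} For $\kappa\in\mathbb I_\tau$ define
\begin{align*}
U&=\chi\Big[U_0\Big(1+\frac{s_1}\tau-\frac{\e e^{x_1-2i\tau t}}{8\tau^2}\Big)+\frac\e\tau e^{-\tau\bar z}J^{-1/2}\alpha-U^*\Big],\\
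V&=\chi\Big[V_0\Big(1+\frac{s_2}\tau-\frac{\e e^{x_1-2i\tau t}}{8\tau^2}\Big)+\frac\e\tau e^{\tau z}J^{-1/2}\beta+e^{\tau x_1}bR\Big].
\end{align*}
By \eqref{G}, $q_1=q^*+\e e^{x_1}(e^{2i\tau t}+e^{-2i\tau t})+O(\tau^{-3})$. The terms with $\alpha,\beta$ cancel the effect of $e^{2i\tau t}$. The terms with $8\tau^2$ cancel the effect of $e^{-2i\tau t}$, because $-\Delta$ acts on $e^{\pm\tau x_1-3i\tau t}$ as $8\tau^2+O(\tau)$. Using \eqref{wkb} and \eqref{R}, we find
$$
\|P_{q_1}U\|_-\lessapprox\tau^{-1/2},\qquad \|e^{-\Phi_-}U\|_{\p M}\lessapprox\tau^{-1},\qquad \|P_{q_2}V\|_+\lessapprox\tau^{-1}.
$$
The traces of $U$ and $V$ are supported in a fixed compact subset of $\p M_+$. By \eqref{approx}, $U$ and $V$ are within $\lessapprox\tau^{-3/2}$ of $\cS_-(q_1)$ and $\cS_+(q_2)$ respectively. So \eqref{orth} and \eqref{prod} give $|\int fUV|\lessapprox\tau^{-3/2}$. Multiplying by $\tau$ and expanding, we obtain
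\begin{equation}\label{sum}
|\e S+N_0+N_1+N_2+N_3|\lessapprox\tau^{-1/2},\qquad\kappa\in\mathbb I_\tau,
\end{equation}
where, with all integrals taken against $d\x$,
\begin{gather*}
S=\frac12\int\chi^2e^{x_1}(\sigma_--\sigma_+)ab,\qquad N_0=\tau\int\chi^2fe^{-2i\tau t}ab,\\
N_1=\int\chi^2fe^{-2i\tau t}(s_1+s_2)ab,\qquad N_2=\tau\int\chi^2fe^{-i\tau t}J^{1/2}R\,ab,\\
N_3=-\tau\int\chi^2fe^{-2i\tau t}e^{-\tau(\Theta-z)}ab.
\end{gather*}
The term $S$ comes from $\int\chi^2f(\alpha b+a\beta)$, on writing $f=D\sigma_-$ in the first summand and $f=\Db\sigma_+$ in the second, and integrating by parts.

\emph{Step 4: $N_0$ is negligible for $\kappa\in\mathbb I_\tau$.} Replace $\chi_1^2$ by its convolution $\tilde\chi$ with $\sqrt{L/\pi}\,e^{-Lx_1^2}$. We have $\tilde\chi-\chi_1^2=O(e^{-\delta L})$ when $x_1$ is in the range of $O_0$ or outside the range of $O$. For the remaining $x_1$, $|\chi_2^2ab|\lessapprox\tau^{-20}$ on $\supp f$. So for large $K_1$ the replacement changes $N_0$ by $O(\tau^{-1})$.

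The function $\tilde\chi\chi_2^2ab$ is entire in $x_1$. By shifting the contour, its Fourier transform in $x_1$ has $C^N$ norm at most $C_N\tau^Ce^{-|k|}$, with $C$ independent of $N$. Parseval's formula, Proposition~\ref{smooth} and repeated integration by parts in $t$ now give $N_0=O(\tau^{-1})$.

\emph{Step 5: the other terms for $\kappa\in\mathbb D_\tau$.} The functions $S,N_1,N_2,N_3$ are entire in $\kappa$. For $\Re\kappa\ge0$ we have $|ab|\le1$ on the supports of $\chi f$ and $\chi\sigma_\pm$. Hence \eqref{R} gives $|N_2|\le C/L$.

Next, $N_1=\int fe^{-2i\tau t}\Psi$, where $\Psi=\chi^2(s_1+s_2)e^{2\kappa\min(\rho,0)+i\xi\cdot\x}$. The contribution of $f^\sharp$ is at most $CL^{-1}\|\p_1\Psi\|$. In the contribution of $f^\flat$ we integrate by parts once in $t$. By \eqref{s},
$$
|N_1|\le C(\e L)^{-1}(1+|\kappa|+|\xi|)^3.
$$

For $\zeta\in C_c^\infty(O_0\cap M^{\rm int})$ define
$$
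\mathcal F_\tau(\kappa)=\frac1{(2\pi)^n\e}\int_{|\xi|\le\sqrt{\log\tau}}\hat\zeta(\xi)\,(\e S+N_1+N_2+N_3)\,d\xi.
$$
In $S$ and $N_3$, the integration replaces $e^{i\xi\cdot\x}$ by $\zeta_\tau$. Since $\tau e^{-\delta\tau r}$ is bounded in $L^1$ and $\zeta$ vanishes near $\p M$, the term $N_3$ contributes $O(1/(\e\log\tau))$. As $\e^2\log\tau\to\infty$, the second hypothesis of Lemma~\ref{laplace} holds with $W=\frac12e^{x_1}(\sigma_--\sigma_+)\zeta$. The first follows from \eqref{sum} and Step~4. Since $\zeta$ is arbitrary, $\sigma_+=\sigma_-$ on $O_0\cap\{\rho>-\delta_1\}$.
\end{proof}

\subsection{\bf Differences that depend only on $x_1$}
If $f=f(x_1)$, the term $S$ vanishes identically. We reach the next order with a transformation operator.

\begin{Proposition}\label{step3}
There are no exposed points.
\end{Proposition}

\begin{proof}
Let $x^0$ be exposed and put $s_0=x_1^0$. By Proposition~\ref{step2}, $f=f(x_1)$ near $x^0$. This function vanishes for $x_1>s_0$, and $s_0$ is in its support. Over a small ball $B'$ around $\pi(x^0)$ we thus have $\supp f\cap\Omega\subset\{x_1\le s_0\}$ and $\{s_0\}\times B'\subset\supp f$.

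Moving $x^0$ within $\{s_0\}\times B'$, we may assume that either $x^0\in M^{\rm int}$ or $h_+=s_0$ on $B'$. Choose a new weight, with $\psi_0\in C_c^\infty(B')$ attaining its maximum $3$ only at $\pi(x^0)$. Then $x^0$ is exposed. After decreasing $\delta_0$, we have $\phi\le-\delta_0$ at all points of $\supp f\cup(O\cap\{x_1\le s_0\})$ outside $O_0$.

Put $F(s)=\int_s^{s_0}f$. The transformation operator for Jost solutions \cite[Section~3.1]{Mar} has the form
$$
\K u(s)=\int_s^{2s_0-s}\mathsf k(s,s')u(s')\,ds'\quad(s<s_0),\qquad \K u(s)=0\quad(s\ge s_0).
$$
Its kernel is Lipschitz, $\mathsf k(s,s)=F(s)/2$, $\mathsf k(s,2s_0-s)=0$, and
$$
(-\p_1^2+f)(1+\K)=(1+\K)(-\p_1^2).
$$
If $h_+=s_0$, we apply $\K$ to odd extensions across $x_1=s_0$. Its kernel then becomes $\mathsf k(s,s')-\mathsf k(s,2s_0-s')$ on $s<s'<s_0$, with the same diagonal values.

Let $u$ and $v$ be solutions for $q_1$ and $q_2$ with data in $C_c^\infty(\p M_-)$ and $C_c^\infty(\p M_+)$. In both cases $P_{q_2}\K u=[q_1,\K]u-fu$ in $O\cap M$, and $\chi\K u$ has zero Cauchy data on $\p M$. Hence $\int vP_{q_2}(\chi\K u)=0$. Together with \eqref{orth}, this gives
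$$
\int\chi v\,[q_1,\K]u=\int v\,[\Delta,\chi]\K u-\int(1-\chi)fuv.
$$
Let $\kappa\in\mathbb I_\tau$. On the supports of the integrands on the right, $e^{\Phi_++\Phi_-}\le\tau^{-20}$. Since $\p_1\Phi_-\le-\tau/2$, the operators $\K$ and $\p_1\K$ are bounded in the norm $\|\cdot\|_-$. Caccioppoli's inequality bounds $\nabla u$ on $O$ by $C\tau\|u\|_-$ in that norm. Therefore
\begin{equation}\label{comm}
\Big|\int\chi v\,[q_1,\K]u\Big|\le C\tau^{-3}\|u\|_-\|v\|_+ .
\end{equation}
By continuity this holds for all $u\in\cS_-(q_1)$ and $v\in\cS_+(q_2)$.

By \eqref{G}, we may replace $q_1$ in the commutator by $q^\circ=q^*+2\e e^{x_1}\cos(2\tau t)$. The first two $x_1$-derivatives of $q^\circ$ are $\lessapprox1$. So $[q^\circ,\K]$ has norm $\lessapprox\tau^{-2}$, and Taylor expansion at $s'=s$ gives
$$
\Big\|[q^\circ,\K](\chi U_0)+\frac{F\,\p_1q^\circ}{2\tau^2}\chi U_0\Big\|_-\lessapprox\tau^{-3}\quad\text{on }O\cap M.
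$$
The finite upper limit of integration is harmless here because $F(s)=O(s_0-s)$.

By \eqref{approx}, we can choose $u$ and $v$ within $\lessapprox\tau^{-1/2}$ of $\chi U_0$ and $\chi V_0$. Then \eqref{comm} yields
$$
\Big|\int\chi^3F\,\big(e^{-2i\tau t}\p_1q^*+\e e^{x_1}+\e e^{x_1-4i\tau t}\big)\,ab\,d\x\Big|\lessapprox\tau^{-1/2}.
$$
The oscillating terms are $\lessapprox\tau^{-1}$, by integration by parts in $t$. Thus Lemma~\ref{laplace} applies to $\mathcal F_\tau=\int\chi^3Fe^{x_1}\zeta_\tau e^{2\kappa\rho}\,d\x$ and $W=Fe^{x_1}\zeta$, for every $\zeta\in C_c^\infty(O_0)$. So $F=0$ near $s_0$, which contradicts $x^0\in\supp f$.
\end{proof}

\section{Proofs of the main results}\label{S8}

As explained in Section~\ref{S2}, we may take $c=1$. The map $q\mapsto Q$ in \eqref{Q} is a homeomorphism of $C(M)$, so it preserves dense $G_\delta$ sets.

\begin{proof}[Proof of Theorem~\ref{th1}]
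Suppose that $f=\tilde q-q\ne0$. Since $\mathcal R$ has full measure, there is $x^1\in\supp f\cap M^{\rm int}$ with $\pi(x^1)\in\mathcal R$. Take a column $\Omega\ni x^1$ over a ball $B$ so small that $h_-<x_1^1$ on $B$. Choose $\psi_0\in C_c^\infty(B)$ with $0\le\psi_0\le3=\psi_0(\pi(x^1))$. Let $x^0$ maximize $\psi=x_1+1_\Omega\psi_0$ on $\supp f$. Then $\psi(x^0)\ge x_1^1+3>1$, so $x^0\in\Omega$ and $x_1^0\ge x_1^1$. Thus $x^0$ is exposed, contrary to Proposition~\ref{step3}. This proves uniqueness.

For the reconstruction, fix sequences $\varphi_j^\pm$ that are dense in $C_c^\infty(\p M_\pm)$ for the $H^{3/2}$ norm. Let $V$ range over a countable dense subset of $C(M)$, and put
\begin{equation}\label{tikh}
\mathcal J_N(V)=\|V\|_{L^\infty}+\|P_V^{-1}\|_{L^2\to L^2}+N\sum_{j,l\le N}\Big|\int_{\p M_-}\varphi_l^-(\Lambda'_{g,V}-\Lambda'_{g,q})\varphi_j^+\Big|.
\end{equation}
Here $P_V^{-1}$ is the Dirichlet inverse, and $\mathcal J_N(V)=\infty$ if it does not exist. Let $V_N$ satisfy $\mathcal J_N(V_N)\le\inf\mathcal J_N+1$. Since $\mathcal J_N$ is continuous at $q$,
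$$
\mathcal J_N(V_N)\le\|q\|_{L^\infty}+\|P_q^{-1}\|+1.
$$
So $V_N$ is bounded in $L^\infty$, and $P_{V_N}^{-1}$ is uniformly bounded from $L^2$ to $H^2$.

Let $\tilde q$ be a weak* limit point of $V_N$. Since $H^2$ embeds compactly in $L^2$, we can pass to the limit in the Dirichlet problems. It follows that the Dirichlet realization of $P_{\tilde q}$ is onto, hence invertible. The last term of \eqref{tikh} then gives $\Lambda'_{g,\tilde q}=\Lambda'_{g,q}$. Therefore $\tilde q=q$, and the whole sequence converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $\mathcal M$ be as in Proposition~\ref{generic}. By \eqref{wall}, $\p M$ is a finite covering over $M_0^{\rm int}$. Its sheets are ordered by height, so they are graphs. Since $M^{\rm int}$ is connected, the part of $M$ over $M_0^{\rm int}$ is $\{h_-\le x_1\le h_+\}$ for two smooth functions $h_\pm$. Thus $I=(\sup h_-,\inf h_+)$.

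Let $f$ be asymptotically invisible. By Propositions~\ref{pair} and~\ref{generic}, its extension by zero to $\R\times M_0^{\rm int}$ is independent of $x'$, and
\begin{equation}\label{kernel}
f=f(x_1),\qquad f=0\ \text{ outside }I,\qquad \int f\,dx_1=0.
\end{equation}
To recover $q$, compute $T_\tau$ from the data, invert $1-T_\tau G$, and take any bounded solution $\tilde q$ of \eqref{lineq}. By Proposition~\ref{bie}, a solution exists, and $\tilde q-q$ satisfies \eqref{kernel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Write $q_1=q$ and $q_2=\tilde q$, and suppose that $f=q_2-q_1\ne0$. By \eqref{orth}, $f$ satisfies \eqref{kernel}. Neither $h_+$ nor $h_-$ is constant, since otherwise $M$ would have a corner over $\p M_0$. Hence a neighborhood of each endpoint of $I$ lies in some vertical segment of $M$, and so $f\in C^\infty(\R)$. It follows that $F(s)=\int_{-\infty}^sf$ vanishes to infinite order at both endpoints of $I$. We claim that $F\,\p_1(q_1+q_2)$ is asymptotically invisible.

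Let $u$ and $v$ be solutions for $q_1$ and $q_2$ with data in $C_c^\infty(\p M_-)$ and $C_c^\infty(\p M_+)$. Normalize them so that $\tilde u=e^{\tau x_1}u$ and $\tilde v=e^{-\tau x_1}v$ have norm $1$. Both vanish on $I\times\p M_0$. If $w$ has compact support in $x_1$ and vanishes on $\R\times\p M_0$, the Fourier transform and the eigenfunction expansion give
$$
2\tau\|\p_1w\|\le\big\|\big((\p_1\pm\tau)^2+\Delta_{g_0}\big)w\big\|.
$$
Apply this successively to cutoffs of $\p_1^j\tilde u$ and $\p_1^j\tilde v$, using Caccioppoli's inequality for the commutators. We find that the $L^2(M_0)$ norms of $\p_1^j\tilde u(s,\cdot)$ and $\p_1^j\tilde v(s,\cdot)$ are bounded by a negative power of $\dist(s,\p I)$, uniformly in $\tau$. Such powers are implicit in the error terms below, and are harmless after multiplication by $F$.

For $s,s'\in I$ put
$$
m=\int_{M_0}\tilde u(s,\cdot)\tilde v(s',\cdot),\qquad m_1=\int_{M_0}\big(q_2(s',\cdot)-q_1(s,\cdot)\big)\tilde u(s,\cdot)\tilde v(s',\cdot),
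$$
and let $\p_\pm=\p_{s'}\pm\p_s$. The two equations give $(2\tau+\p_-)\p_+m=m_1$. Hence $\p_+m$ and its derivatives are $O(\tau^{-1})$, and
$$
\p_+m=\frac{m_1}{2\tau}-\frac{\p_-m_1}{4\tau^2}+O(\tau^{-3}).
$$
On the diagonal $s=s'$, the operator $\p_+$ is the total derivative, and
$$
m_1=fm,\qquad \p_-m_1=m_2+f\p_-m,\qquad\text{where } m_2=\int_{M_0}\p_1(q_1+q_2)\,uv.
$$
The function $F_\tau=2\tau(1-e^{-F/2\tau})$ satisfies $F_\tau'+fF_\tau/2\tau=f$ and $F_\tau=F(1+O(\tau^{-1}))$. Therefore
$$
0=\int_I(F_\tau m)'=\int_Ifm-\frac1{4\tau^2}\int_IF\,(m_2+f\p_-m)+O(\tau^{-3}).
$$
The first integral on the right vanishes by \eqref{orth}. Also,
$$
\int_IFf\,\p_-m=-\frac12\int_IF^2\,\p_-\p_+m=O(\tau^{-1}).
$$
Thus $\int_IFm_2=O(\tau^{-1})$, which is the claim.

By \eqref{kernel}, $F\,(2\p_1q_1+f')$ is independent of $x'$. So $\p_1q_1$ is independent of $x'$ on $I'\times M_0$, for any interval $I'$ on which $F$ does not vanish. There $q_1$ has the separated form stated in the theorem.
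\end{proof}

\end{document}
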